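\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\let\eps=\varepsilon
\let\rho=\varrho
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Relative Tur\'an densities of ascending paths]
{Relative Tur\'an densities of ascending paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Reiher, R\"odl, Sales, and Schacht proved that the ascending path with $k$
	edges has relative Tur\'an density $\frac{k-1}{2k}$. We give a short proof
	based on an explicit host graph and Bessel's inequality.
\end{abstract}

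\maketitle

\section{Introduction}

\subsection{Unordered graphs}
Let $F$ be a graph with at least one edge. If we colour the vertices of a host
graph $G$ at random with $\chi(F)-1$ colours and discard the monochromatic edges,
then what remains contains no copy of $F$, and the expected proportion of
surviving edges is $1-1/(\chi(F)-1)$. By the theorems of Erd\H{o}s, Simonovits,
and Stone~\cite{ErSi66,ErSt46}, no larger proportion can be guaranteed, and large
cliques are hosts that show this.

\subsection{Ordered graphs}
In the rest of this note every graph comes with a linear order on its vertices,
and copies of one graph in another have to respect these orders. We are concerned
with the {\it ascending path} $P_k$, which has the vertices $1<\dots<k+1$ and the
$k$ edges $\{i,i+1\}$. The ordered Erd\H{o}s--Stone theorem of Pach and
Tardos~\cite{PT06} shows that a largest $P_k$-free subgraph of a large clique
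keeps about $\frac{k-1}{k}$ of the edges. Reiher, R\"odl, Sales, and
Schacht~\cite{RRSS} discovered that other hosts force the loss of many more edges,
and they introduced the following parameter.

\begin{dfn}
	The {\it relative Tur\'an density} $\rho(F)$ of an ordered graph $F$ is the
	supremum of those $c\in[0,1]$ for which one can make any ordered graph $G$
	free of $F$ while keeping at least $c\cdot e(G)$ of its edges.
\end{dfn}

As they observed, random colourings still give a lower bound. Choose a map
$f\colon V(G)\to[k]$ uniformly at random and keep an edge $xy$ with $x<y$
precisely when $f(x)<f(y)$. A surviving copy of $P_k$ would need $k+1$ distinct
colours, so there is none. Each edge survives with probability $\binom k2/k^2$,
whence
\begin{equation}\label{eq:lb}
	\rho(P_k)\ge\frac{k-1}{2k}\,.
\end{equation}
The main theorem of~\cite{RRSS} says that this is sharp. The case $k=2$ goes back
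to Arman, R\"odl, and Sales~\cite{ARS}.

\begin{thm}[Reiher, R\"odl, Sales, and Schacht]\label{thm:main}
	If $k\ge2$, then $\rho(P_k)=\frac{k-1}{2k}$.
\end{thm}

The original proof uses hosts from~\cite{ARS}, which are built recursively from
quasirandom bipartite graphs of geometrically varying densities. It analyses them
by induction, with a quadratic potential function. Two further routes have
appeared since. Brada\v{c} et al.~\cite{BGIJRVW} deduce the theorem from their
description of $\rho(F)$ for all~$F$, whose proof involves random hosts and the
regularity lemma. One can also combine their reduction to graphs on
binary words~\cite[\S3]{BGIJRVW} with a martingale estimate of
Chen~\cite[Lemma~6.2 and Proposition~6.3]{Chen}. In each case a host has to be
produced by a probabilistic argument before the edges can be counted.

We shall see that the host can simply be written down.

\begin{dfn}\label{dfn:G}
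	For $d\ge1$ let $G_d$ be the graph on the lexicographically ordered set
	$\{0,1\}^{2d}$ in which two distinct words are adjacent if the first
	position $i$ where they differ is at most $d$ and they agree in all
	positions after $i+d$.
\end{dfn}

\begin{prop}\label{prop:host}
	For all $k\ge2$ and $d\ge1$, every $P_k$-free subgraph $G'$ of $G_d$
	satisfies
	\[
		e(G')\le\bigg(\frac{k-1}{2k}+2\sqrt{\frac kd}\,\bigg)e(G_d)\,.
	\]
\end{prop}

Together with~\eqref{eq:lb}, this gives Theorem~\ref{thm:main} as $d\to\infty$.
In \S\ref{sec:blocks} we split $G_d$ into complete bipartite graphs of equal size,
and in \S\ref{sec:paths} we count the edges of $G'$ in each of them. The argument
needs no random graphs, no induction, and no tools beyond the inequalities of
Bessel and Cauchy--Schwarz.

Several of the ideas are borrowed. Spreading the edges evenly over $d$ binary
scales is the idea behind the hosts of~\cite{ARS}; multiscale acyclic digraphs
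also occur in work on the maximum acyclic subgraph problem~\cite{CMM,GHMRC}.
The colouring by longest paths and the quadratic control of the difference
between two halves are taken from~\cite{RRSS}. The closest precursor of our
estimates is~\cite[Lemma~6.2]{Chen}, where this control comes from the
orthogonality of martingale increments. The functions in Lemma~\ref{lem:bessel}
are Haar functions on dyadic rectangles of a fixed area, as in Roth's method in
discrepancy theory~\cite{Roth} (see also~\cite{Bilyk}). What appears to be new is
the use of these rectangles as the host graph itself, which is what makes
quasirandomness unnecessary.

\section{Blocks}\label{sec:blocks}

Fix $d\ge1$ and put $V=\{0,1\}^{2d}$ and $m=2^d$. For $i\in[d]$, an
{\it $i$-block} is a subset of $V$ obtained by prescribing the digits outside the
positions $i,i+1,\dots,i+d$ and leaving these $d+1$ digits free. The $i$th digit
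splits an $i$-block $B$ into two halves
\[
	B^-=\{x\in B\colon x_i=0\}
	\quad\text{and}\quad
	B^+=\{x\in B\colon x_i=1\}
\]
of size $m$, and all of $B^-$ precedes all of $B^+$. For each $i\in[d]$ the
$i$-blocks partition~$V$, so the total number $N$ of blocks satisfies
\begin{equation}\label{eq:N}
	2mN=d\,|V|\,.
\end{equation}

By Definition~\ref{dfn:G}, two words are adjacent in $G_d$ if and only if they lie
in opposite halves of some block. This block is unique, since $i$ has to be the
first position where the words differ. Thus $G_d$ is the edge-disjoint union of
the $N$ complete bipartite graphs between $B^-$ and $B^+$, and $e(G_d)=Nm^2$.

For $A\subseteq V$ we call $\delta_B(A)=|A\cap B^+|-|A\cap B^-|$ the
{\it imbalance} of $A$ in $B$. Sums indexed by $B$ extend over all $N$ blocks.

\begin{lemma}\label{lem:bessel}
	Every $A\subseteq V$ satisfies $\sum_B\delta_B(A)^2\le2m|A|$.
\end{lemma}

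\begin{proof}
	The vectors $h_B=\one_{B^+}-\one_{B^-}$ in $\mathbb R^V$ satisfy
	$\|h_B\|^2=2m$ and $\langle h_B,\one_A\rangle=\delta_B(A)$. So the claim is
	Bessel's inequality for $\one_A$, once we know that they are pairwise
	orthogonal.

	Distinct $i$-blocks are disjoint. If $B$ is an $i$-block and $C$ is a
	$j$-block with $i<j$, then $i<j\le i+d$. Hence flipping the $j$th digit is a
	permutation of $V$ that preserves both $B^-$ and~$B^+$, while it exchanges
	$C^-$ and $C^+$. Therefore
	$\langle h_B,h_C\rangle=-\langle h_B,h_C\rangle$, that is,
	$\langle h_B,h_C\rangle=0$.
\end{proof}

\section{Paths}\label{sec:paths}

\begin{proof}[Proof of Proposition~\ref{prop:host}]
	We may assume $V(G')=V$. For $x\in V$ let $f(x)$ be the largest number of
	vertices on an ascending path of $G'$ that ends in $x$. Then $f(x)\in[k]$,
	as $G'$ is $P_k$-free. If $xy$ is an edge of $G'$ with $x<y$, then any
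	ascending path ending in $x$ extends to $y$, and so $f(x)<f(y)$. Write
	$V_s=f^{-1}(s)$ for $s\in[k]$.

	Consider a block $B$ and put $a_s=|V_s\cap B^-|$, so that $\sum_sa_s=m$ and
	$|V_s\cap B^+|=a_s+\delta_B(V_s)$. Since
	$\sum_{r<s}a_ra_s=\frac12\big(m^2-\sum_sa_s^2\big)\le\frac{k-1}{2k}m^2$, the
	number of edges of $G'$ between $B^-$ and~$B^+$ is at most
	\begin{equation}\label{eq:block}
		\sum_{1\le r<s\le k}a_r\big(a_s+\delta_B(V_s)\big)
		\le
		\frac{k-1}{2k}m^2+m\sum_{s=1}^k|\delta_B(V_s)|\,.
	\end{equation}
	By the Cauchy--Schwarz inequality, Lemma~\ref{lem:bessel},
	and~\eqref{eq:N},
	\[
		\sum_B\sum_{s=1}^k|\delta_B(V_s)|
		\le
		\bigg(kN\sum_{s=1}^k\sum_B\delta_B(V_s)^2\bigg)^{1/2}
		\le
		\sqrt{kN\cdot2m|V|}
		=
		2mN\sqrt{\frac kd}\,.
	\]
	Summing~\eqref{eq:block} over all blocks therefore gives
	$e(G')\le\big(\frac{k-1}{2k}+2\sqrt{k/d}\,\big)Nm^2$, and $Nm^2=e(G_d)$.
\end{proof}

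With this, Theorem~\ref{thm:main} is proved.

\section{Concluding remarks}

The graph $G_d$ has a geometric description. Identify the word $x$ with the point
of the $m\times m$ grid whose coordinates have the binary expansions
$x_1\dots x_d$ and $x_{2d}\dots x_{d+1}$. The blocks become the dyadic rectangles
with $2m$ points, and $G_d$ joins the left half of each such rectangle completely
to its right half.

Reiher, R\"odl, Sales, and Schacht ask, in connection
with~\cite[Problem~4.3]{RRSS}, whether nearly optimal hosts must resemble theirs,
at least when they are dense. Our construction has a dense version. For $t\ge d$
take $V=\{0,1\}^{d+t}$ and $m=2^t$, and let the free positions of an $i$-block be
$i,\dots,i+t$, where $i\in[d]$. Joining the two halves of every block gives a graph
with $d|V|^2/2^{d+1}$ edges, to which the above proofs apply unchanged. Between the
first and the second half of $V$ it consists of $2^{d-1}$ vertex-disjoint complete
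bipartite graphs. So nearly optimal dense hosts need not be quasirandom there.

Finally, we have not tried to optimise the error term $2\sqrt{k/d}$. The longer
argument in~\cite{RRSS} achieves $O(k\log d/d)$ for its hosts with $d$ scales.
Proposition~\ref{prop:host} gives an upper bound of $2^{O(k/\eps^2)}$ in the
following problem.

\begin{prob}
	Given $k\ge2$ and $\eps\in(0,1)$, estimate the least number of vertices of
	an ordered graph $G$ with $e(G)>0$ none of whose $P_k$-free subgraphs has
	more than $\big(\frac{k-1}{2k}+\eps\big)e(G)$ edges.
\end{prob}

\end{document}
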